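\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{hypo}[prop]{Standing assumption}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\fX}{\mathscr{X}}
\newcommand{\oL}{\mathrm{L}}
\newcommand{\oR}{\mathrm{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}

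\title{Optimal effective limit theorems for Markov chains, with or without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains, started from an arbitrary law, whose Poisson equation can be solved in a Banach algebra of bounded functions. This includes Kloeckner's setting of a spectral gap, but requires neither a gap, nor reversibility, nor irreducibility. We prove a Hoeffding inequality with the sharp constant, a Bernstein inequality with the exact dynamical variance for all deviations, and a Berry--Esseen bound with constant $65$. The last two depend optimally on both the relaxation time and the variance. We also couple the sum with a Gaussian variable, with an error whose scale does not depend on the number of terms.
\end{abstract}

\section{Introduction}

\paragraph{General framework}
Consider a Markov chain $(X_k)_{k\ge0}$ with a stationary measure $\mu_0$, and a real observable $\varphi$. We are interested in the sums
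\[S_n=\sum_{k=1}^n\bphi(X_k),\qquad \bphi=\varphi-\mu_0(\varphi),\]
whose dynamical (or asymptotic) variance we denote by $\sigma^2$.

Kloeckner \cite{Klo} obtained three fully explicit estimates when the transition operator contracts, with gap $\delta_0$, the centered functions of a Banach algebra. The first is a concentration inequality for $S_n/n$, which is Gaussian for deviations $a\le\delta_0\norm{\varphi}/3$. The second has the right variance $\sigma^2$, but only for $a\lesssim\delta_0^2\sigma^2/\norm\varphi$. The third is a Berry--Esseen bound of order $\delta_0^{-2}\max\{\norm{\tilde\varphi},\norm{\tilde\varphi}^3\}/\sqrt n$, where $\tilde\varphi=\bphi/\sigma$. Our purpose is to find the optimal form of all three.

\paragraph{A word on optimality}
One expects a chain with relaxation time $\tau$ to behave like $n/\tau$ independent blocks, each bounded by $K=\tau\norm{\bphi}$, with total variance $n\sigma^2$. For such blocks, the deviations of probability $e^{-u}$ are at most $\sigma\sqrt{2nu}+O(Ku)$, and the distance to the normal law is $O(K/\sigma\sqrt n)$. We prove both predictions with absolute constants. The difficulty is that $\sigma^2$ can be far below its largest possible value, of order $\tau\norm\bphi^2$, and operator norm estimates do not detect this.

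\paragraph{Previous works (1): concentration from uniform convergence}
Applying Azuma's inequality to a solution of the Poisson equation, as in \cite{GO,SanSeb}, gives a variance proxy of order $\tau^2$. The order $\tau$, with non-sharp constants, follows from the maximal inequality of \cite{PUW} for stationary sequences, and from \cite{Pau} for uniformly ergodic chains. Joulin and Ollivier \cite{JO} treat Lipschitz observables under positive curvature.

Bernstein inequalities involving $\sigma^2$ itself are harder to get. Regeneration methods need irreducibility and in general lose a factor $\log n$, see \cite{Lem}. The closest result that we know is due to Durmus, Moulines, Naumov, Samsonov and Sheshukova \cite{DMNSS}. For uniformly ergodic chains with mixing time $\tmix$, they bound the deviations of probability $e^{-u}$ by a constant times
\begin{equation}\label{eq:DMNSS}
\sigma\sqrt{nu}+\big(n^{1/4}\tmix^{3/4}+\tmix\big)\norm\varphi_\infty\, u\log(2u),
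\end{equation}
and they have weaker analogues for Wasserstein-ergodic chains.

\paragraph{Previous works (2): the spectral method in $L^2$}
Under a gap in $L^2(\mu_0)$, the sharp Hoeffding constant was found by Le\'on and Perron \cite{LP} for finite reversible chains, and extended to general chains in \cite{Mia,FJS}. Bernstein inequalities with $\sigma^2$ are known for reversible chains \cite{Pau}. Huang and Li \cite{HL} and Zhu \cite{Zhu} replace the gap by a bound on the resolvent, with a variance proxy in place of $\sigma^2$. For reversible chains, Micaletto \cite{Mic}, following Lezaud \cite{Lez}, recently proved a Berry--Esseen bound linear in $\norm\varphi_\infty/\sigma$. For positive chains its main term is inversely proportional to the gap, an order which he shows to be optimal. These works need a stationary or warm start, and an $L^2$ hypothesis which neither implies nor follows from ours.

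\paragraph{Previous works (3): normal approximation}
For chains with a positive Dobrushin ergodicity coefficient, Berry--Esseen bounds of the order predicted above go back to Statulevi\v cius \cite{Sta}; see also \cite{SauSta}. For sequences of expanding maps, Dolgopyat and Hafouta \cite{DH} obtain the rate $1/\sqrt{\operatorname{Var}S_n}$, with a non-explicit dependence on the system. For Cram\'er-type estimates and Wasserstein rates under dependence, we refer to \cite{SauSta,Fan,Jir,ZX}.

\paragraph{Contributions of this work}
Under hypotheses weaker than those of \cite{Klo}, for every $n$ and every initial law, we prove:
\begin{itemize}
\item a maximal Hoeffding inequality with the sharp constant, for which one bounded solution of the Poisson equation suffices (Theorem \ref{th:A});
\item a maximal Bernstein inequality with the exact Gaussian term, no logarithmic loss and no restriction on the deviation (Theorem \ref{th:B});
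\item the Berry--Esseen bound $65K/(\sigma\sqrt n)$, whose order is attained for all values of $\tau$ and $\sigma$ (Theorem \ref{th:C});
\item a coupling $|S_n-\sigma\sqrt n\,Z|\le CK(1+Z^2)$ with a standard normal variable $Z$, where $C$ is absolute (Theorem \ref{th:D}).
\end{itemize}
To our knowledge, the first two are new even for uniformly ergodic chains. The numerical constants in Theorems \ref{th:B} and \ref{th:C} are not claimed to be sharp, and we have not computed $C$.

\paragraph{Structure of the article}
Section \ref{sec:results} contains the statements, and Section \ref{sec:examples} gives examples and lower bounds. In Section \ref{sec:pert} we construct an eigenfunction of the perturbed operator. In Section \ref{sec:main} we bound exponential moments, and deduce that all Taylor coefficients of the logarithm of the eigenvalue are controlled by $\sigma^2$. Theorems \ref{th:A} and \ref{th:B} are proved in Section \ref{sec:conc}, and Theorems \ref{th:C} and \ref{th:D} in Section \ref{sec:BE}.

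\section{Assumptions and main results}\label{sec:results}

Let $(m_x)_{x\in\Omega}$ be a transition kernel on a Polish space $\Omega$, with a stationary probability measure $\mu_0$ and averaging operator $\oL f(x)=\int f\dd m_x$. The law $\mu$ of $X_0$ is arbitrary. We write $\hat\mu_n(\varphi)=\frac1n\sum_{k=1}^n\varphi(X_k)$ and $\osc f=\sup f-\inf f$. Throughout, $Z$ is a standard normal variable and $\Phi$ its distribution function.

\subsection{Assumptions}

\begin{hypo}\label{hy:X}
$\fX$ is a Banach space of real measurable functions on $\Omega$, containing the constants, such that $\norm f\ge\norm f_\infty$, $\norm{f_1f_2}\le\norm{f_1}\norm{f_2}$ and $\norm\one=1$.
\end{hypo}

\begin{hypo}\label{hy:L}
$\oL$ is a bounded operator on $\fX$, and $1-\oL$ is invertible on $\fX_0=\{f\in\fX:\mu_0(f)=0\}$.
\end{hypo}

Denote this inverse by $\oR$, and define the \emph{relaxation time}
\[\tau=1+\norm{\oL\oR}_{\fX_0\to\fX_0}.\]
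Since $\oR=1+\oL\oR$, we have $\norm\oR\le\tau$. Given a non-constant $\varphi\in\fX$, we set
\[K=\tau\norm\bphi,\qquad g=\oR\bphi,\qquad \sigma^2=\mu_0(\bphi^2)+2\mu_0(\bphi\,\oL g).\]
Thus $\bphi=g-\oL g$, $\norm g\le K$ and $\sigma^2\le(2\tau-1)\norm\bphi^2$.

\begin{rema}
Assumption \ref{hy:X} is that of \cite{Klo}. That paper also assumes $\norm\oL=1$ and $\norm{\oL f}\le(1-\delta_0)\norm f$ on $\fX_0$. Then $\oR=\sum_{k\ge0}\oL^k$, so that Assumption \ref{hy:L} holds with
\[\tau\le1/\delta_0,\]
and $\sigma^2$ is the usual sum of covariances. More generally, $\tau\le1+\sum_{k\ge1}\norm{\oL^k}_{\fX_0\to\fX_0}$, so no subsampling is needed when only an iterate of $\oL$ contracts. Assumption \ref{hy:L} also allows periodic chains.
\end{rema}

\subsection{Concentration inequalities}

The first part of the next theorem uses neither standing assumption.

\begin{theomain}\label{th:A}
Suppose that $\bphi=g-\oL g$ for some bounded measurable $g$. Let $0<\omega\le H$ satisfy $\osc\varphi\le\omega$ and $\osc g\le H$. For all $n\ge1$ and $x\ge0$,
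\[\pr_\mu\Big[\max_{k\le n}S_k\ge x+\osc(\oL g)\Big]\le\exp\Big(-\frac{2x^2}{n\,\omega(2H-\omega)}\Big).\]
In particular, under the standing assumptions, for all $a\ge0$,
\[\pr_\mu\Big[|\hat\mu_n(\varphi)-\mu_0(\varphi)|\ge a+\frac{2(\tau-1)\norm\bphi}{n}\Big]\le2\exp\Big(-\frac{na^2}{2(2\tau-1)\norm\bphi^2}\Big).\]
\end{theomain}

The shift $\osc(\oL g)$ accounts for the bias of a cold start. For independent variables it vanishes, $H=\omega$ is allowed, and we get Hoeffding's inequality exactly. In general, Azuma's inequality would give $H^2$ in place of $\omega(2H-\omega)$.

In the setting of \cite{Klo} one may take $\omega=2\norm\varphi$ and $H=4\norm\varphi/\delta_0$. The exponent is then $n\delta_0a^2/((8-2\delta_0)\norm\varphi^2)$, for every $a$. Theorem A of \cite{Klo} has $8.324+13.44\delta_0$ in place of $8-2\delta_0$ for small $a$, and an exponent of order $n\delta_0^2$ instead of $n\delta_0$ when $a$ is comparable to $\norm\varphi$.

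\begin{theomain}\label{th:B}
For all $n\ge1$ and $u>0$,
\[\pr_\mu\Big[\max_{k\le n}|S_k|\ge\sigma\sqrt{2nu}+13Ku\Big]\le2e^{-u}.\]
Consequently, for all $a>0$,
\[\pr_\mu\big[|\hat\mu_n(\varphi)-\mu_0(\varphi)|\ge a\big]\le2\exp\Big(-\frac{na^2}{2\sigma^2+26Ka}\Big).\]
\end{theomain}

The case $\sigma=0$ is included. The exponent is equivalent to $na^2/2\sigma^2$ as soon as $a\ll\sigma^2/K$. Theorem B of \cite{Klo} reaches this value only for $a\lesssim\delta_0^2\sigma^2/\norm\varphi$ and $a\ll\delta_0^2\sigma^4/\norm\varphi^3$.

\subsection{A Berry--Esseen bound and a coupling}

\begin{theomain}\label{th:C}
Assume $\sigma>0$, and let $F_n$ be the distribution function of $S_n/(\sigma\sqrt n)$. For all $n\ge1$,
\[\norm{F_n-\Phi}_\infty\le\frac{65\,K}{\sigma\sqrt n}=\frac{65\,\tau\norm{\tilde\varphi}}{\sqrt n}.\]
\end{theomain}

Theorem C of \cite{Klo} gives $(148+285\delta_0^{-1}+123\delta_0^{-2})\max\{\norm{\tilde\varphi},\norm{\tilde\varphi}^3\}/\sqrt n$. Our bound is always smaller, by a factor of at least $\max\{8,1.8/\delta_0\}\cdot\max\{1,\norm{\tilde\varphi}^2\}$. When $\sigma^2$ has the order $\norm\bphi^2/\delta_0$, it becomes small for $n\gg\delta_0^{-1}$ rather than $n\gg\delta_0^{-3}$.

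The last result describes the bulk and the tails at once.

\begin{theomain}\label{th:D}
There is an absolute constant $C$ such that, for each $n\ge1$, the law of $S_n$ can be coupled with that of $Z$ so that almost surely
\[|S_n-\sigma\sqrt n\,Z|\le CK(1+Z^2).\]
\end{theomain}

In particular, the $p$-Wasserstein distance between $S_n$ and $\sigma\sqrt nZ$ is at most an absolute constant times $pK$, for all $p\ge1$ and all $n$.

\paragraph{Application to dynamical systems}
Suppose that each $m_x$ is carried by the preimages of $x$ under a map $T$, as is the case when $\oL$ is a normalized transfer operator. For the stationary chain, $(X_n,\dots,X_1)$ has the law of $(Y,TY,\dots,T^{n-1}Y)$ with $Y\sim\mu_0$. All the above statements on the law of $S_n$ therefore apply to the Birkhoff sums of $\bphi$ under $\mu_0$.

\section{Examples}\label{sec:examples}

\subsection{Uniformly ergodic chains}

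If $d_{\mathrm{TV}}(m_x,m_y)\le1-\delta$ for all $x,y$, then $\oL$ contracts oscillations by the factor $1-\delta$. With $\omega=\osc\varphi$ and $H=\omega/\delta$, Theorem \ref{th:A} reads
\[\pr_\mu\Big[\max_{k\le n}S_k\ge x+\frac{1-\delta}{\delta}\,\omega\Big]\le\exp\Big(-\frac{\delta}{2-\delta}\cdot\frac{2x^2}{n\omega^2}\Big).\]
This is the constant of Le\'on and Perron, with no reversibility and no factor depending on $\mu$. The same bound holds if $\oL$ contracts Lipschitz constants by the factor $1-\delta$, with $\omega=\operatorname{Lip}(\varphi)\operatorname{diam}\Omega$.

Now let $\tmix$ be a time at which every starting point is within $1/4$ of $\mu_0$ in total variation. Then $\osc(\oL^kf)\le2^{-\lfloor k/\tmix\rfloor}\osc f$, so $\tau\le4\tmix$ for the uniform norm. Theorem \ref{th:B} replaces \eqref{eq:DMNSS} by $\sigma\sqrt{2nu}+52\,\tmix\norm\bphi_\infty u$.

\subsection{Chains with a small gap or no gap}

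For a finite irreducible chain and $f\in\fX_0$, the difference $\oR f(x)-\oR f(y)$ is the expected sum of $f$ along the path from $x$ before it hits $y$. For the uniform norm, $\tau-1$ is thus at most the largest expected hitting time, even if the chain is periodic. The walk on $\mathbb Z/N\mathbb Z$ whose steps are uniform in $\{0,1\}$ has $\tau\le2N$, whereas its gap is $1-\cos(\pi/N)\asymp N^{-2}$.

\subsection{Bernoulli convolutions}

Let $\rho\in(1/2,1)$, and let the chain jump from $x$ to $\rho x\pm\rho$ with equal probabilities, on the interval $|x|\le\rho/(1-\rho)$. As in \cite{Klo}, take $\norm f=\norm f_\infty+\var f$, where $\var$ is the total variation, and choose $\ell$ with $\rho^\ell<1/2$. The operator $\oL$ does not increase $\var$. Two of the $2^\ell$ branches of $\oL^\ell$ have disjoint images, so $\var(\oL^\ell f)\le(1-2^{-\ell})\var f$. Since $\norm f\le2\var f$ on $\fX_0$, we get $\tau\le\ell\,2^{\ell+1}$. All four theorems apply to this chain, without subsampling.

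\subsection{Optimality}

Fix $\delta,p\in(0,1]$. On $\Omega=\{-1,0,1\}$, let $\mu_0$ give mass $p/2$ to each of $\pm1$. At each step, the chain is resampled from $\mu_0$ with probability $\delta$ and stays put otherwise. Take the uniform norm and $\varphi(x)=x$. The hypotheses of \cite{Klo} hold with gap $\delta$, and
\[K=\tau=1/\delta,\qquad g=\tau\varphi,\qquad\sigma^2=p(2\tau-1).\]
Every possible pair $(\tau,\sigma/\norm\bphi)$ with $\sigma>0$ occurs in this family.

\begin{prop}
Start these chains at $X_0=1$.
\begin{enumerate}
\item For no value of $H/\omega$ can the exponent in Theorem \ref{th:A} be multiplied by a constant larger than $1$.
\item In Theorem \ref{th:B}, the constant $26$ cannot be replaced by a number smaller than $1$.
\item For all $\delta$ and $p$, we have $\liminf_{n}\sigma\sqrt n\,\norm{F_n-\Phi}_\infty\ge K/8$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first point take $p=1$, $\omega=2$ and $H=2\tau$. Then $\omega(2H-\omega)=4\sigma^2$, and the claim follows from the central limit theorem.

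For the second, note that $\pr[S_n=n]\ge(1-\delta)^n$. A constant $c$ in place of $26$ must therefore satisfy $2\sigma^2+c\tau\ge1/|\log(1-\delta)|\ge\tau-1$. Let $p\to0$, then $\delta\to0$.

For the third, write $s=\sigma\sqrt n$ and $\Delta_n=\norm{F_n-\Phi}_\infty$. As $S_n$ is an integer, $2\Delta_n\ge\Phi(1/s)-\Phi(0)$, so $\liminf s\Delta_n\ge1/(2\sqrt{2\pi})$. Next, let $N$ be the number of steps preceding the first resampling, so that $\esp N=\tau-1$. We have $S_n=N\wedge n+S_n'$, where given $N$ the variable $S'_n$ is symmetric and $S_n'/s$ is asymptotically standard normal. For $\eta>0$ let $f_n(y)=\max\{-\eta s,\min\{y,\eta s\}\}$. By symmetry and dominated convergence,
\[\esp f_n(S_n)=\tfrac12\esp\big[f_n(S_n'+N\wedge n)-f_n(S_n'-N\wedge n)\big]\longrightarrow(\tau-1)\pr[|Z|<\eta].\]
On the other hand $\esp f_n(sZ)=0$, so $\esp f_n(S_n)\le2\eta s\Delta_n$. Letting $\eta\to0$ gives $\liminf s\Delta_n\ge(\tau-1)/\sqrt{2\pi}$. Finally, $\max\{\tau-1,1/2\}\ge\tau/3$ and $3\sqrt{2\pi}<8$.
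\end{proof}

\begin{rema}
The algebra property cannot be dropped from Theorems \ref{th:B}--\ref{th:D}. Let $X_k=(Y_k,\xi_k)$, where $Y_k\in\{0,1\}$ flips with probability $\varepsilon$ and the $\xi_k$ are independent fair signs. Take $\varphi(y,\xi)=y\xi$, so that $\oL\varphi=0$. On the span of $\one$ and $\varphi$, with the uniform norm, all other hypotheses hold with $K=1$ and $\sigma^2=1/2$. Yet if $Y_0=1$ and $\varepsilon\to0$, then $S_n$ tends to a simple random walk, whose variance is $n$.
\end{rema}

\section{Connection with perturbation theory}\label{sec:pert}

Nagaev's method \cite{Nag} studies $S_n$ through the operators $f\mapsto\oL(e^{z\bphi}f)$. The estimates of \cite{Klo} are confined to $|z|\lesssim\delta_0^2/\norm\varphi$, a range chosen so that these operators remain contractions on a hyperplane. We only need one eigenfunction, and it exists for $|z|\le1/(10K)$. Dividing $\varphi$ by $K$, we may assume $K=1$.

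\begin{lemm}\label{le:eigen}
Assume $K=1$. There are power series $h_z=\one+\sum_{j\ge1}u_jz^j$ with $u_j\in\fX_0$, and $\Lambda(z)=\frac12\sigma^2z^2+\sum_{j\ge3}\Lambda_jz^j$ with $\Lambda_j\in\mathbb R$, both absolutely convergent for $|z|\le1/10$, such that
\begin{equation}\label{eq:hsmall}
\sum_{j\ge1}\norm{u_j}\,10^{-j}\le\frac16
\end{equation}
and, for all $n\ge1$ and all complex $z$ with $|z|\le1/10$,
\begin{equation}\label{eq:eigen}
\esp_\mu\big[e^{zS_n}h_z(X_n)\big]=\mu(h_z)\,e^{n\Lambda(z)}.
\end{equation}
\end{lemm}

\begin{proof}
We work in the Banach algebra of series $f=\sum_{j\ge0}f_jz^j$ with $f_j\in\fX$ and $|f|_*=\sum\norm{f_j}10^{-j}<\infty$. The maps $\oL$, $\oR$, $\mu_0$ and $\pi f=f-\mu_0(f)$ act on the coefficients, and $\norm\pi\le2$. Put $\psi=e^{z\bphi}-1$. Since $\norm\bphi=1/\tau\le1$, $e^{1/10}<1.1052$ and $\pi\bphi=\bphi$, we have
\[|\psi|_*\le0.1052/\tau,\qquad|\pi\psi|_*\le0.1104/\tau.\]
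Let $\mathcal B$ be the set of series $u$ without constant term, with coefficients in $\fX_0$ and $|u|_*\le1/6$. For $u\in\mathcal B$, define
\[\Theta(u)=\oL\oR\pi\big(\psi(\one+u)\big)-\mu_0\big(\psi(\one+u)\big)\,\oR u.\]
Both $\oR$ and $\oL\oR$ have norm at most $\tau$, whence
\[|\Theta(u)|_*\le0.1104+0.1052\Big(\frac26+\frac76\cdot\frac16\Big)<\frac16 .\]
Thus $\Theta$ maps $\mathcal B$ to itself. Its Lipschitz constant is at most $0.1052\,(2+\frac76+\frac16)<1$, so it has a fixed point $u$.

Set $h=\one+u$ and $\lambda=1+\mu_0(\psi h)$. Applying $1-\oL$ to $u=\Theta(u)$ gives $(1-\oL)h=\oL(\psi h)-\mu_0(\psi h)h$, that is,
\[\oL(e^{z\bphi}h)=\lambda h.\]
Since $|\lambda-1|_*<1$, the series $\Lambda=\log\lambda$ converges absolutely, and \eqref{eq:eigen} follows from the Markov property. Finally $u_1=\oL\oR\bphi=\oL g$, so $\lambda=1+\big(\frac12\mu_0(\bphi^2)+\mu_0(\bphi\,\oL g)\big)z^2+O(z^3)$.
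\end{proof}

\section{Main estimates}\label{sec:main}

We use the classical martingale decomposition
\begin{equation}\label{eq:gordin}
S_n=M_n+\oL g(X_0)-\oL g(X_n),\qquad M_n=\sum_{k=1}^n\big(g(X_k)-\oL g(X_{k-1})\big).
\end{equation}
The $k$-th increment of $M$ is bounded in absolute value by $\osc g\le2K$. Its conditional variance is $v(X_{k-1})$, where $v=\oL(g^2)-(\oL g)^2\ge0$. As in \cite{DMNSS}, we solve a second Poisson equation. The positivity of $v$ will make further iterations unnecessary.

\begin{lemm}\label{le:w}
There is a function $w\in\fX$ with $v=\sigma^2+w-\oL w$ and $\osc w\le9K^2$.
\end{lemm}

\begin{proof}
Let $f=g^2-(\oL g)^2=\bphi\,(g+\oL g)$. Then $\mu_0(f)=\sigma^2$ and $v=f-(1-\oL)g^2$, so $w=\oR\pi f-g^2$ solves the equation. From $\norm f\le2\tau\norm\bphi^2$ we get $\norm{\oR\pi f}_\infty\le4K^2$, while $0\le g^2\le K^2$.
\end{proof}

The next proposition does not use the standing assumptions.

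\begin{prop}\label{pr:mgf}
Let $U\ge0$ and $J,W>0$. Suppose that the increments of $M$ are bounded by $J$ in absolute value, and that $v\le U+w-\oL w$ for some measurable $w$ with $\osc w\le W$. Set $\kappa=J/3+\sqrt{2W}$. Then for real $t$ with $|t|<1/\kappa$,
\[\log\esp_\mu e^{tM_n}\le\frac{(nU+W)\,t^2}{2(1-\kappa|t|)}.\]
\end{prop}

\begin{proof}
We first bound $A_n=\sum_{k=0}^{n-1}v(X_k)$, in the spirit of Khas'minskii's lemma. Normalize $w$ so that $0\le w\le W$. For $0<\theta<1/W$, the function $f=1-\theta W+\theta w$ takes its values in $[1-\theta W,1]$. Since $v\ge0$,
\[\frac{\oL f}{f}\le1-\frac{\theta v}{f}+\frac{\theta U}{f}\le\exp\Big(-\theta v+\frac{\theta U}{1-\theta W}\Big).\]
By induction, $\esp_\mu[e^{\theta A_n}f(X_n)]\le\exp(n\theta U/(1-\theta W))$. Using $-\log(1-\theta W)\le\theta W/(1-\theta W)$, we obtain
\begin{equation}\label{eq:An}
\log\esp_\mu e^{\theta A_n}\le\frac{\theta(nU+W)}{1-\theta W}.
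\end{equation}

Next, let $0\le r<3/J$ and $\beta(r)=r^2/(2(1-rJ/3))$. A centered variable $D\le J$ satisfies $\log\esp e^{rD}\le\beta(r)\esp D^2$. As in Freedman's inequality \cite{Fre}, it follows that $\esp_\mu\exp(rM_n-\beta(r)A_n)\le1$.

By symmetry we may assume $0<t<1/\kappa$. Choose
\[\alpha=t\sqrt{W/2},\qquad r=\frac t{1-\alpha},\qquad\theta=\frac{(1-\alpha)\beta(r)}\alpha=\frac{t^2}{2\alpha(1-\alpha-tJ/3)}.\]
As $1-2\alpha-tJ/3=1-\kappa t>0$, we have $r<3/J$ and $\theta W=\alpha/(1-\alpha-tJ/3)<1$. Now $e^{tM_n}=(e^{rM_n-\beta(r)A_n})^{1-\alpha}(e^{\theta A_n})^\alpha$, so H\"older's inequality and \eqref{eq:An} give
\[\log\esp_\mu e^{tM_n}\le\frac{\alpha\theta(nU+W)}{1-\theta W}=\frac{(nU+W)t^2}{2(1-\kappa t)}.\qedhere\]
\end{proof}

Under the standing assumptions, Lemma \ref{le:w} allows us to take
\begin{equation}\label{eq:param}
U=\sigma^2,\qquad J=2K,\qquad W=9K^2,\qquad\kappa\le4.91K.
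\end{equation}
We now transfer this real estimate to the complex disc by a Borel--Carath\'eodory argument. Combining positivity with harmonic function estimates in order to bound cumulants is an idea used by Michelen and Sahasrabudhe \cite{MS}.

\begin{coro}\label{co:coef}
If $K=1$, then $|\Lambda_j|\le10^{j-2}\sigma^2$ for all $j\ge3$.
\end{coro}

\begin{proof}
Let $|z|=1/10$ and $x=\re z$. By \eqref{eq:hsmall}, \eqref{eq:eigen} and \eqref{eq:gordin},
\[\tfrac56\,e^{n\re\Lambda(z)}\le\tfrac76\,\esp_\mu e^{xS_n}\le\tfrac76\,e^{2|x|}\,\esp_\mu e^{xM_n}.\]
Apply Proposition \ref{pr:mgf}, take $n$-th roots and let $n\to\infty$. This gives
\[\re\Lambda(z)\le\frac{\sigma^2x^2}{2(1-5|x|)}\le\sigma^2x^2.\]
The function $P(\vartheta)=\frac{\sigma^2}{100}\cos^2\vartheta-\re\Lambda(e^{i\vartheta}/10)$ is therefore non-negative. Its mean is $\sigma^2/200$, because $\Lambda(0)=0$. For $j\ge3$, the function $\cos^2\vartheta$ is orthogonal to $\cos j\vartheta$, and so
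\[10^{-j}|\Lambda_j|=\Big|\frac1\pi\int_0^{2\pi}P(\vartheta)\cos j\vartheta\dd\vartheta\Big|\le\frac{\sigma^2}{100}.\qedhere\]
\end{proof}

\section{Concentration inequalities}\label{sec:conc}

\subsection{The sharp Gaussian bound}

We shall build a supermartingale which is affine in $\oL g(X_k)$. As in \cite{LP}, the extremal case involves only two points.

\begin{lemm}\label{le:two}
Let $p,q\ge0$ with $0<p+q=\omega\le H$, let $t>0$, and set $\Gamma=t^2\omega(2H-\omega)/8$. There is $c\ge0$ such that
\[e^{ty}(c+r-y)\le e^\Gamma(c+r)\]
whenever $y\in[-q,p]$ and both $r$ and $r-y$ lie in $[0,H]$.
\end{lemm}

\begin{proof}
By scaling we may take $t=1$. Let $c$ be the maximum of $u/(e^{\Gamma+u}-1)$ over $[0,q]$, and from now on let $u$ be a maximizer. For $y\le0$, the required inequality reads $|y|\le(e^{\Gamma+|y|}-1)(c+r)$, and it holds by the choice of $c$. For $0\le y\le\Gamma$ it is obvious. For $\Gamma<y\le p$ it reads $(c+r)(1-e^{\Gamma-y})\le y$, so it suffices to prove
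\begin{equation}\label{eq:Psi}
\frac y{1-e^{\Gamma-y}}-\frac u{e^{\Gamma+u}-1}\ge H.
\end{equation}

Put $\alpha=y-\Gamma>0$, $\beta=u+\Gamma>0$ and $\omega'=\alpha+\beta=y+u\le\omega$. The left-hand side of \eqref{eq:Psi} is $\Psi(\Gamma)$, where
\[\Psi(\gamma)=\frac{\alpha+\gamma}{1-e^{-\alpha}}-\frac{\beta-\gamma}{e^\beta-1}.\]
This function is affine, with slope
\[\frac12\Big(\coth\frac\alpha2+\coth\frac\beta2\Big)\ge\frac1\alpha+\frac1\beta\ge\frac4{\omega'}.\]
Let $\gamma_0=\omega'^2/8\le\Gamma$, $y_0=\alpha+\gamma_0>0$ and $u_0=\beta-\gamma_0\ge0$, so that $y_0+u_0=\omega'$. Hoeffding's lemma, applied to the centered variable with values $y_0$ and $-u_0$, gives $u_0e^{y_0}+y_0e^{-u_0}\le\omega'e^{\gamma_0}$. This is equivalent to $u_0(e^\alpha-1)\le y_0(1-e^{-\beta})$, and therefore
\[\Psi(\gamma_0)-\omega'=\frac{y_0}{e^\alpha-1}-\frac{u_0}{1-e^{-\beta}}\ge0.\]
Hence $\Psi(\Gamma)\ge\omega'+4(\Gamma-\gamma_0)/\omega'=\omega'/2+4\Gamma/\omega'$. This is at least $H$, because $\omega'\le\omega\le H$ implies $8\Gamma\ge\omega'(2H-\omega')$.
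\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Add a constant to $g$ so that $g$ and $\oL g$ take their values in $[0,H]$. Since $\mu_0(\bphi)=0$, there are $p,q\ge0$ with $p+q=\omega$ and $-q\le\bphi\le p$. Fix $x,t>0$, take $\Gamma$ and $c$ from Lemma \ref{le:two}, and define
\[V(S,r)=\begin{cases}e^{t(S-x)}(c+r)&\text{if }S\le x,\\ c+r+S-x&\text{if }S\ge x.\end{cases}\]
We claim that, for $y$ and $r$ as in the lemma and for all $S$,
\begin{equation}\label{eq:V}
V(S+y,r-y)\le e^\Gamma V(S,r).
\end{equation}
Consider the segment from $(S,r)$ to $(S+y,r-y)$. The function $V$ is constant and non-negative on the part of this segment where the first coordinate is at least $x$. If this part is the whole segment, \eqref{eq:V} is clear. Otherwise we may shorten the segment, without changing the values of $V$ at its ends, until its first coordinate stays in $(-\infty,x]$. The shortened segment still satisfies the constraints of Lemma \ref{le:two}, which gives \eqref{eq:V}.

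Apply \eqref{eq:V} with $y=\bphi(X_k)$ and $r=g(X_k)$:
\[V\big(S_k,\oL g(X_k)\big)\le e^\Gamma\,V\big(S_{k-1},g(X_k)\big).\]
Since $V$ is affine in its second variable, it follows that $e^{-k\Gamma}V(S_k,\oL g(X_k))$ is a non-negative supermartingale. Its initial value is at most $e^{-tx}(c+\sup\oL g)$. Let $B>\osc(\oL g)$. If $k\le n$ and $S_k\ge x+B$, the supermartingale is at least $e^{-n\Gamma}(c+\inf\oL g+B)$ at time $k$. The maximal inequality thus gives
\[\pr_\mu\Big[\max_{k\le n}S_k\ge x+B\Big]\le e^{n\Gamma-tx}.\]
The choice $t=4x/(n\omega(2H-\omega))$ yields the announced exponent. The case $B=\osc(\oL g)$ follows by continuity of the bound in $x$.

For the second statement, apply the first to $\pm\varphi$ with $\omega=2\norm\bphi$ and $H=2K$, and use $\osc(\oL g)\le2(\tau-1)\norm\bphi$.
\end{proof}

\subsection{Second-order concentration}

\begin{proof}[Proof of Theorem \ref{th:B}]
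We may assume $u\ge\log2$. Set $N=n\sigma^2+9K^2$. Doob's inequality, Proposition \ref{pr:mgf} with the values \eqref{eq:param}, and the usual optimization in $t$ for sub-gamma variables \cite[Section 2.4]{BLM} give
\[\pr_\mu\Big[\max_{k\le n}|M_k|\ge\sqrt{2Nu}+4.91Ku\Big]\le2e^{-u}.\]
We have $|S_k-M_k|\le2K$ and $\sqrt{2Nu}\le\sigma\sqrt{2nu}+K\sqrt{18u}$. Moreover $\sqrt{18u}+4.91u+2\le13u$ for $u\ge\log2$. This proves the first inequality.

For the second, let $u$ solve $\sigma\sqrt{2nu}+13Ku=na$. Multiplying by $na$ and using $na\,\sigma\sqrt{2nu}\le\frac12(na)^2+n\sigma^2u$, we find $u\ge na^2/(2\sigma^2+26Ka)$.
\end{proof}

\section{Berry--Esseen bounds}\label{sec:BE}

In this section $K=1$ and $s=\sigma\sqrt n$.

\subsection{Smoothing with a random weight}

Identity \eqref{eq:eigen} does not give the characteristic function of $S_n$, because of the factor $h_{it}(X_n)$. This factor is usually removed by means of the spectral gap. We absorb it instead in Esseen's smoothing argument \cite[XVI.3]{Fel}.

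\begin{lemm}\label{le:smooth}
Let $Y,\eta_1,\eta_2,\dots$ be bounded real random variables on one probability space. Let $s,T>0$, and suppose that $\sum_{j\ge1}\norm{\eta_j}_\infty T^j\le\varepsilon\le1/2$. Set
\[\chi(t)=\esp\Big[e^{itY}\Big(1+\sum_{j\ge1}\eta_j(it)^j\Big)\Big],\qquad\Delta=\sup_y\big|\pr[Y\le y]-\Phi(y/s)\big|.\]
Then
\[(0.547-\varepsilon)\Delta\le\frac1{2\pi}\int_{-T}^T\Big|\frac{\chi(t)-e^{-s^2t^2/2}}t\Big|\Big(1-\frac{|t|}T\Big)\dd t+\frac{2.431+\varepsilon}{\sqrt{2\pi}\,sT}.\]
\end{lemm}

\begin{proof}
Let $D(y)=\pr[Y\le y]-\Phi(y/s)$ and $m=1/(\sqrt{2\pi}s)$. Let $k(y)=(1-\cos Ty)/(\pi Ty^2)$ be the Fej\'er density, whose Fourier transform is $(1-|t|/T)_+$. With $b=\pi/T$, the mass that it gives to $[-b,b]$ is
\[p=\frac2\pi\Big(\int_0^\pi\frac{\sin y}y\dd y-\frac2\pi\Big)=0.77369\ldots\]
For any $y_0$ and $|y|\le b$, we have $D(y_0+b+y)\ge D(y_0)-m(b+y)$. Hence $D*k(y_0+b)\ge p(D(y_0)-mb)-(1-p)\Delta$. The symmetric argument at $y_0-b$ applies to $-D$, so that
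\begin{equation}\label{eq:esseen}
\norm{D*k}_\infty\ge(2p-1)\Delta-pmb\ge0.547\Delta-2.431\,m/T.
\end{equation}

Now substitute $\esp e^{itY}=\chi(t)-\sum_j(it)^j\esp[\eta_je^{itY}]$ in the Fourier inversion formula for $D*k$:
\begin{multline*}
D*k(y)=\frac1{2\pi}\int_{-T}^Te^{-ity}\,\frac{\chi(t)-e^{-s^2t^2/2}}{-it}\Big(1-\frac{|t|}T\Big)\dd t\\+\sum_{j\ge1}(-1)^{j-1}\esp\big[\eta_j\,k^{(j-1)}(y-Y)\big].
\end{multline*}
Bernstein's inequality in $L^1$ \cite[Chapter 11]{Boas} states that $\norm{f'}_1\le T\norm f_1$ when the Fourier transform of $f\in L^1$ is supported in $[-T,T]$. Thus $\norm{k^{(j)}}_1\le T^j$. Moreover, every function $f$ of bounded variation satisfies
\begin{equation}\label{eq:BV}
|\esp f(Y)-\esp f(sZ)|\le\Delta\var f.
\end{equation}
Taking $f=|k^{(j-1)}(y-\cdot)|$, we get
\[\esp|k^{(j-1)}(y-Y)|\le m\norm{k^{(j-1)}}_1+\Delta\norm{k^{(j)}}_1\le T^j(m/T+\Delta).\]
The sum over $j$ is therefore at most $\varepsilon(m/T+\Delta)$ in absolute value, and \eqref{eq:esseen} concludes the proof.
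\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
We apply Lemma \ref{le:smooth} with $Y=S_n$, $\eta_j=u_j(X_n)$ and $T=1/20$. By \eqref{eq:hsmall} we may take $\varepsilon=1/12$, and by \eqref{eq:eigen} we have $\chi(t)=\mu(h_{it})e^{n\Lambda(it)}$.

Let $0\le t\le T$. By \eqref{eq:hsmall}, $|\mu(h_{it})-1|\le5t/3$. Corollary \ref{co:coef} gives
\[\Big|n\Lambda(it)+\frac{s^2t^2}2\Big|\le\frac{10s^2t^3}{1-10t}.\]
Since the $\Lambda_j$ are real, only the even ones contribute to the real part, and
\[n\re\Lambda(it)\le-s^2t^2\Big(\frac12-\frac{(10t)^2}{1-(10t)^2}\Big)\le-\frac{s^2t^2}6.\]
Integrating the exponential along the segment from $-s^2t^2/2$ to $n\Lambda(it)$, we obtain
\[|\chi(t)-e^{-s^2t^2/2}|\le\frac{5t}3e^{-s^2t^2/6}+\frac{30s^2t^3}{1-10t}\int_{1/6}^{1/2}e^{-\alpha s^2t^2}\dd\alpha.\]
The same bound holds at $-t$, by conjugation. Since $1-t/T\le1-10t$, the integral term in Lemma \ref{le:smooth} is at most
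\[\frac5{3\pi}\int_0^\infty e^{-s^2t^2/6}\dd t+\frac{30}\pi\int_{1/6}^{1/2}\!\int_0^\infty s^2t^2e^{-\alpha s^2t^2}\dd t\dd\alpha
=\frac{\frac56\sqrt6+15(\sqrt6-\sqrt2)}{\sqrt\pi\,s}\le\frac{9.92}s.\]
The last term of the lemma is at most $20.07/s$. Hence $(0.547-\frac1{12})\Delta\le30/s$, and $\Delta\le65/s$.
\end{proof}

\subsection{Moderate deviations and the coupling}

Lemma \ref{le:smooth} remains applicable after Cram\'er's exponential change of measure. Below, all implied constants are absolute.

\begin{prop}\label{pr:cramer}
There are absolute constants $c_1,C_1>0$ such that, if $x\ge0$ and $1+x\le c_1s$, then
\[\Big|\log\frac{\pr_\mu[S_n\ge xs]}{1-\Phi(x)}\Big|\le C_1\frac{1+x^3}s.\]
\end{prop}

\begin{proof}
By Corollary \ref{co:coef}, $\Lambda'''(z)=O(\sigma^2)$ for $|z|\le1/20$. If $c_1$ is small enough, there is therefore $\theta\in[0,1/40]$ such that $n\Lambda'(\theta)=xs$ and
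\begin{gather*}
\theta=\frac xs\big(1+O(x/s)\big),\qquad\tilde s^2:=n\Lambda''(\theta)=s^2\big(1+O(x/s)\big),\\
n\Lambda(\theta)-\theta xs=-\frac{x^2}2+O(x^3/s).
\end{gather*}
By \eqref{eq:eigen}, the positive variable $e^{\theta S_n-n\Lambda(\theta)}h_\theta(X_n)/\mu(h_\theta)$ is the density of a probability measure $\tilde\pr$ with respect to $\pr_\mu$. We apply Lemma \ref{le:smooth} under $\tilde\pr$, with $\tilde s$ in place of $s$, and with
\[Y=S_n-xs,\qquad1+\sum_{j\ge1}\eta_jz^j=\frac{h_{\theta+z}(X_n)}{h_\theta(X_n)}.\]
For any $T\le1/40$, \eqref{eq:hsmall} allows $\varepsilon=1/5$. For $|t|\le T$, \eqref{eq:eigen} gives
\[\chi(t)=\frac{\mu(h_{\theta+it})}{\mu(h_\theta)}\,e^{n\Lambda(\theta+it)-n\Lambda(\theta)-itxs}=\big(1+O(|t|)\big)\,e^{-\tilde s^2t^2/2+O(s^2|t|^3)}.\]
If $T$ is a small enough absolute constant, then $\chi(t)-e^{-\tilde s^2t^2/2}=O\big((|t|+s^2|t|^3)e^{-s^2t^2/4}\big)$. The Kolmogorov distance between $Y$ under $\tilde\pr$ and $\tilde sZ$ is thus $O(1/s)$.

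Define
\[I(y)=\esp\big[e^{-yZ}\one_{Z\ge0}\big]=e^{y^2/2}(1-\Phi(y)).\]
On $[0,\infty)$, the function $I$ is decreasing, $yI(y)$ is increasing, and $I(y)\asymp1/(1+y)$. Since $\theta\tilde s=x(1+O(x/s))$, the two monotonicities give $I(\theta\tilde s)=I(x)e^{O(x/s)}$. By \eqref{eq:BV}, and for $c_1$ small enough,
\[\tilde\esp\big[e^{-\theta Y}\one_{Y\ge0}\big]=I(\theta\tilde s)+O(1/s)=I(x)\,e^{O((1+x)/s)}.\]
To conclude, write
\[\pr_\mu[S_n\ge xs]=e^{n\Lambda(\theta)-\theta xs}\;\tilde\esp\Big[\frac{\mu(h_\theta)}{h_\theta(X_n)}\,e^{-\theta Y}\one_{Y\ge0}\Big]\]
and note that $h_\theta=e^{O(\theta)}$ uniformly on $\Omega$.
\end{proof}

It remains to pass from tail estimates to a quantile coupling. The argument is classical \cite{KMT,MZ}, and Theorem \ref{th:B} lets us extend it to the whole line.

\begin{proof}[Proof of Theorem \ref{th:D}]
We first find absolute constants $c_2,C_2>0$ such that, whenever $1+|x|\le c_2s$,
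\begin{equation}\label{eq:shift}
\pr_\mu[S_n>xs]\le1-\Phi(x-d),\qquad\text{where }d=C_2(1+x^2)/s.
\end{equation}
There is an absolute $c>0$ such that $\Phi'(y)/(1-\Phi(y))\ge c(1+|x|)$ for all $y\ge(|x|-1)/2$. Take $C_2=C_1/c$, and then $c_2\le c_1$ so small that $d\le(1+|x|)/2$. Moving $y$ from $|x|$ to $|x|\pm d$ changes $\log(1-\Phi(y))$ by at least $C_1(1+|x|^3)/s$. Proposition \ref{pr:cramer}, applied to $\varphi$ and to $-\varphi$, thus gives
\[1-\Phi(|x|+d)\le\pr_\mu[\pm S_n\ge|x|s]\le1-\Phi(|x|-d).\]
The upper bound with the sign $+$ implies \eqref{eq:shift} for $x\ge0$. The lower bound with the sign $-$ implies it for $x\le0$.

Next we show that, for an absolute $C$ and all real $z$,
\begin{equation}\label{eq:quant}
\pr_\mu\big[S_n>sz+C(1+z^2)\big]\le1-\Phi(z).
\end{equation}
Let $c_3=\min\{c_2/2,1/(16C_2)\}$. If $1+|z|\le c_3s$, set $x=z+4C_2(1+z^2)/s$. Then $|x-z|\le(1+|z|)/4$, so that $1+|x|\le c_2s$ and $1+x^2\le4(1+z^2)$. Hence $x-d\ge z$, and \eqref{eq:shift} gives \eqref{eq:quant} for any $C\ge4C_2$.

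Otherwise $s=O(1+|z|)$; this includes the case $\sigma=0$. Define $u$ by $2e^{-u}=1-\Phi(|z|)$. Then $u=O(1+z^2)$, and so $s\sqrt{2u}+13u+s|z|=O(1+z^2)$. In this case \eqref{eq:quant} follows from Theorem \ref{th:B}.

Finally, let $Q$ be the quantile function of $S_n$, and realize $S_n$ as $Q(\Phi(Z))$. By \eqref{eq:quant}, $S_n\le sZ+C(1+Z^2)$. The quantile function of $-S_n$ coincides with $p\mapsto-Q(1-p)$ outside a countable set. The same inequality for $-\varphi$ and $-Z$ therefore gives $S_n\ge sZ-C(1+Z^2)$ almost surely.
\end{proof}

\begin{thebibliography}{DMNSS23}

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem[Boa54]{Boas} R.~P. Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem[DH24]{DH} D.~Dolgopyat and Y.~Hafouta, \emph{Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802.

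\bibitem[DMNSS23]{DMNSS} A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov and M.~Sheshukova, \emph{Rosenthal-type inequalities for linear statistics of Markov chains}, arXiv:2303.05838.

\bibitem[Fan19]{Fan} X.~Fan, \emph{Cram\'er type moderate deviations for stationary sequences of bounded random variables}, arXiv:1907.01757.

\bibitem[Fel66]{Fel} W.~Feller, \emph{An introduction to probability theory and its applications, Vol.~II}, Wiley, 1966.

\bibitem[FJS21]{FJS} J.~Fan, B.~Jiang and Q.~Sun, \emph{Hoeffding's inequality for general Markov chains and its applications to statistical learning}, J. Mach. Learn. Res. \textbf{22} (2021), no.~139.

\bibitem[Fre75]{Fre} D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem[GO02]{GO} P.~W. Glynn and D.~Ormoneit, \emph{Hoeffding's inequality for uniformly ergodic Markov chains}, Statist. Probab. Lett. \textbf{56} (2002), 143--146.

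\bibitem[HL24]{HL} D.~Huang and X.~Li, \emph{Bernstein-type inequalities for Markov chains and Markov processes: a simple and robust proof}, arXiv:2408.04930.

\bibitem[Jir26]{Jir} M.~Jirak, \emph{Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence}, arXiv:2612.02925.

\bibitem[JO10]{JO} A.~Joulin and Y.~Ollivier, \emph{Curvature, concentration and error estimates for Markov chain Monte Carlo}, Ann. Probab. \textbf{38} (2010), 2418--2442.

\bibitem[Klo17]{Klo} B.~R. Kloeckner, \emph{Effective limit theorems for Markov chains with a spectral gap}, arXiv:1703.09623. Published as \emph{Effective Berry--Esseen and concentration bounds for Markov chains with a spectral gap}, Ann. Appl. Probab. \textbf{29} (2019).

\bibitem[KMT75]{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131.

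\bibitem[Lem21]{Lem} M.~Lema\'nczyk, \emph{General Bernstein-like inequality for additive functionals of Markov chains}, J. Theoret. Probab. \textbf{34} (2021).

\bibitem[Lez01]{Lez} P.~Lezaud, \emph{Chernoff and Berry--Ess\'een inequalities for Markov processes}, ESAIM Probab. Stat. \textbf{5} (2001), 183--201.

\bibitem[LP04]{LP} C.~A. Le\'on and F.~Perron, \emph{Optimal Hoeffding bounds for discrete reversible Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 958--970.

\bibitem[Mia14]{Mia} B.~Miasojedow, \emph{Hoeffding's inequalities for geometrically ergodic Markov chains on general state space}, Statist. Probab. Lett. \textbf{87} (2014), 115--120.

\bibitem[Mic26]{Mic} G.~Micaletto, \emph{Overlap, not moments: sample size and standard errors in bridge sampling}, arXiv:2610.17403.

\bibitem[MS19]{MS} M.~Michelen and J.~Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

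\bibitem[MZ12]{MZ} D.~M. Mason and H.~H. Zhou, \emph{Quantile coupling inequalities and their applications}, Probab. Surv. \textbf{9} (2012), 439--479.

\bibitem[Nag57]{Nag} S.~V. Nagaev, \emph{Some limit theorems for stationary Markov chains}, Teor. Veroyatnost. i Primenen. \textbf{2} (1957), 389--416.

\bibitem[Pau15]{Pau} D.~Paulin, \emph{Concentration inequalities for Markov chains by Marton couplings and spectral methods}, Electron. J. Probab. \textbf{20} (2015).

\bibitem[PUW07]{PUW} M.~Peligrad, S.~Utev and W.~B. Wu, \emph{A maximal $L_p$-inequality for stationary sequences and its applications}, Proc. Amer. Math. Soc. \textbf{135} (2007), 541--550.

\bibitem[S\v S21]{SanSeb} N.~Sandri\'c and S.~\v Sebek, \emph{Hoeffding's inequality for non-irreducible Markov models}, arXiv:2111.14233.

\bibitem[SS91]{SauSta} L.~Saulis and V.~A. Statulevi\v cius, \emph{Limit theorems for large deviations}, Kluwer, 1991.

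\bibitem[Sta69]{Sta} V.~A. Statulevi\v cius, \emph{Limit theorems for sums of random variables connected in a Markov chain I--III}, Litovsk. Mat. Sb. \textbf{9} (1969) and \textbf{10} (1970).

\bibitem[Zhu26]{Zhu} J.-X. Zhu, \emph{Bernstein-type inequalities for Markov processes via resolvent estimates}, arXiv:2611.21444.

\bibitem[ZX26]{ZX} Y.~Zhang and Q.~Xie, \emph{Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains}, arXiv:2601.08184.

\end{thebibliography}
\end{document}
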